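\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CPb}{\overline{\C P^2}}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Exotic $P^2$-knots without $3$-handles]{Exotic $P^2$-knot exteriors and disk bundles over $\R P^2$ without $3$-handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a topologically unknotted, smoothly knotted projective plane in $S^4$ whose exterior can be built without $3$-handles. More generally, every oriented disk bundle over $\R P^2$ with nonzero Euler number has an exotic smooth structure with one $0$-handle, two $1$-handles, two $2$-handles and no other handles. In the absence of $3$-handles these numbers are the smallest possible. It follows that the analogue of the generalized Property R conjecture fails in the lens space $L(4,1)$, even in its stable form. The smooth structures are distinguished by Real Seiberg--Witten theory.
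\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Manifolds and embeddings are smooth unless we say otherwise. A \emph{$2$-handlebody of type $(p,q)$} is an oriented $4$-manifold built from one $0$-handle, $p$ $1$-handles and $q$ $2$-handles.

\subsection{Exotic surfaces}

\subsubsection{Projective planes in $S^4$}
Let $P_+\subset S^4$ be the standard projective plane with normal Euler number $2$. Miyazawa \cite{Miy} found infinitely many $P^2$-knots that are topologically isotopic to $P_+$ and have pairwise non-diffeomorphic exteriors. Since then, Hughes--Kim--Miller--Nahm \cite{HKMN} have found an irreducible $P^2$-knot. Exotic $4$-spheres and an exotic unknotted $2$-sphere have also been announced; see \cite{Wang,Niu} for accounts. We do not use these announcements.

The exterior of $P_+$ is a $2$-handlebody of type $(1,1)$. Miyazawa's examples are connected sums of $P_+$ with roll-spun knots, and the handle decompositions that come with this construction contain $3$-handles. It is natural to ask whether $3$-handles are needed for exotic behavior. For $B^4$, and for the exterior of an unknotted $2$-sphere, this is an old question, tied to the generalized Property R conjecture \cite{GST}. As far as we know it is still open in both cases. We answer it for the projective plane.

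\begin{theorem}\label{mainP}
There is a $P^2$-knot $P\subset S^4$ with the following properties.
\begin{itemize}
\item $P$ is topologically isotopic to $P_+$.
\item The exterior of $P$ is a $2$-handlebody of type $(2,2)$.
\item The exteriors of $P$ and $P_+$ are not diffeomorphic. In particular $P$ is smoothly knotted.
\end{itemize}
\end{theorem}

Call a surface in $B^4$ \emph{handle-ribbon} if its exterior is a $2$-handlebody. Removing a small ball centered on $P$, we see that the unknot bounds a handle-ribbon M\"obius band that is topologically standard but not smoothly standard.

\subsubsection{Conics in $\C P^2$}
The exterior of a smooth complex curve in $\C P^2$ is a $2$-handlebody, since its interior is affine. This property does not characterize the conic $C$ within its topological isotopy class.

\begin{theorem}\label{mainC}
There is a $2$-sphere $C'\subset \C P^2$, topologically isotopic to $C$, whose exterior is a $2$-handlebody of type $(2,2)$ and is not diffeomorphic to the exterior of $C$.
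\end{theorem}

\subsection{Exotic rational homology balls}

Let $X_e$ be the $D^2$-bundle over $\R P^2$ with oriented total space and Euler number $e$. The exterior of $P_+$ is $X_{-2}$. The exterior of $C$ is $X_{-1}$, the disk cotangent bundle of $\R P^2$. For $e\ne0$ the boundary of $X_e$ is a spherical space form whose fundamental group has order $4|e|$. For $|e|=1$ it is $L(4,1)$ up to orientation.

\begin{theorem}\label{mainX}
Let $e\neq 0$.
\begin{enumerate}
\item There is a $2$-handlebody $X'_e$ of type $(2,2)$ that is homeomorphic but not diffeomorphic to $X_e$.
\item A $2$-handlebody that is homeomorphic to $X_e$ and has at most one $1$-handle is diffeomorphic to $X_e$.
\end{enumerate}
\end{theorem}

Exotic $2$-handlebodies with $b_2=0$ are known, for instance the Mazur manifolds of Hayden--Mark--Piccirillo \cite{HMP}. To our knowledge the manifolds $X_e'$ are the first ones with spherical boundary.

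An \emph{R-link} in a closed $3$-manifold $Y$ is a framed link whose surgery is $\#_n(S^1\times S^2)$, where $n$ is the number of its components. Call two R-links \emph{stably equivalent} if they are related by handle slides and by adding or deleting split $0$-framed unknots and cancelling Hopf pairs, as in \cite{GST}. The weak generalized Property R conjecture says that every R-link in $S^3$ is stably equivalent to the empty link. In $\partial X_e$ the simplest R-link is a fiber of the circle bundle, and the corresponding statement is false.

\begin{corollary}\label{mainR}
For every $e\ne0$ there is a two-component R-link in $\partial X_e$ that is not stably equivalent to any R-link with fewer components. In particular this holds in $L(4,1)$.
\end{corollary}

\subsection{Exotic group action}

\begin{corollary}\label{mainI}
The standard $\C P^2$ has a smooth involution that is topologically but not smoothly conjugate to complex conjugation, and for which $\C P^2$ is obtained from an invariant tubular neighborhood of the fixed set by attaching free orbits of handles of index at least $2$.
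\end{corollary}

\subsection{Background of the construction}

We take the connected sum of a standard surface with a $2$-knot $S$, and distinguish the result by the Real Seiberg--Witten degree. This scheme is Miyazawa's \cite{Miy}. For $S$ we use a Cappell--Shaneson knot \cite{CS1}, whose degree was computed by Kang--Park--Taniguchi \cite{KPT}. On exteriors, the connected sum replaces a neighborhood of a circle by a punctured $3$-torus bundle, as in the construction of a fake $\R P^4$ in \cite{CS2}. The use of the genus three Heegaard splitting of $T^3$ to study such bundles goes back to Aitchison--Rubinstein \cite{AR}; see also Akbulut--Kirby \cite{AK}.

The new step is Theorem \ref{cancel}. We find a handle decomposition of the exterior of $S$ in which a short arc of one attaching circle closes up to a $2$-strand braid. The $2$-handle of $X_e$ is also attached along such a braid. Placing the two in parallel produces a disk, which allows us to cancel all the unwanted handles.

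These results have definite limits. We obtain one exotic $2$-handlebody for each $e$, not an infinite family. We do not prove that the M\"obius band above is ribbon. We also do not settle Melvin's question \cite[Problem 4.58]{Kir}, left open in \cite{Miy}, of whether the sum of $P_+$ with an odd twist-spun knot is smoothly standard.

\subsection{Organization of this paper}
Section \ref{sec:real} collects the gauge-theoretic input. In Section \ref{sec:def} we define $X_e'$ and show that it is an exotic copy of $X_e$. Section \ref{sec:handles} contains the handle calculation and the proofs of the results above.

\section{Involutions and the Real Seiberg--Witten degree}\label{sec:real}

\subsection{Properties of the degree}

Let $Z$ be a closed, oriented, simply connected $4$-manifold, and let $F\subset Z$ be a closed connected surface with $[F]=0\in H_2(Z;\Z/2)$. Let $\tilde Z$ be the double branched cover and $\iota$ its covering involution. By \cite[Section 3.1]{Miy}, Real spin$^c$ structures on $\tilde Z$ correspond to characteristic classes $c\in H^2(\tilde Z;\Z)$ with $\iota^*c=-c$.

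Assume that the intersection form is negative definite on the $(-1)$-eigenspace of $\iota^*$. Then the Real Bauer--Furuta invariant of $c$ is a stable map of spheres in the stem
\[
d(c)=\frac{c^2-\sigma(\tilde Z)}{8}.
\]
When $d(c)=0$, let $|\deg(Z,F,c)|$ be the absolute value of its degree. This number is invariant under orientation-preserving diffeomorphisms of triples. For a $2$-knot $S$ whose double branched cover is an integral homology sphere, $c=0$ is the only choice and we write $|\deg(S)|$. We use two facts from \cite{Miy}.

\begin{itemize}
\item[(R1)] If $\tilde Z$ has an $\iota$-invariant metric of positive scalar curvature and $d(c)=0$, then $|\deg(Z,F,c)|=1$.
\item[(R2)] If $S$ is a $2$-knot as above and $d(c)=0$, then
\[
|\deg(Z,F\#S,c)|=|\deg(Z,F,c)|\cdot|\deg(S)|.
\]
\end{itemize}

In (R1) the Weitzenb\"ock formula shows that the unique reducible is the only solution and that it is regular; see \cite[Sections 3.3 and 4.3]{Miy}. Property (R2) is the gluing theorem of \cite[Section 2.3]{Miy} applied along $S^3$. It is used in this way for $P_+$ and $C$ in \cite[Section 4.3]{Miy}.

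\subsection{A Cappell--Shaneson knot}

For $B\in SL_3(\Z)$ let
\[
M_B=(T^3\times\R)/\bigl((z,s)\sim(Bz,s+1)\bigr),\qquad T^3=\R^3/\Z^3 .
\]
Let $\nu\subset M_B$ be a small closed tubular neighborhood of the zero section, with convex fibers. The following result is the main computation of \cite{KPT}. It is summarized in the introduction of that paper.

\begin{theorem}[Kang--Park--Taniguchi]\label{kpt}
There are a matrix $B\in SL_3(\Z)$ and a $2$-knot $S$ in the standard $S^4$ such that surgery on $S$ gives $M_B$, the double branched cover of $S$ is diffeomorphic to $S^4$, and $|\deg(S)|=3$.
\end{theorem}

We fix $B$ and $S$, and write $E$ for the exterior of $S$. Since $H_1(E)\cong\Z$ and the double branched cover has trivial first homology,
\begin{equation}\label{units}
\det(B-I)=\pm1,\qquad \det(B+I)=\pm1 .
\end{equation}
We have $\pi_1(M_B)=\Z^3\rtimes_B\Z$. By the first equation, all elements that project to $1\in\Z$ are conjugate. Hence the circle dual to $S$ is isotopic to the zero section, and
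\[
E\cong M_B\setminus\Int\nu .
\]

Put $Z_k=\C P^2\#k\CPb$ for $k\geq0$, where the sums are taken away from $C$.

\begin{proposition}\label{pairs}
Let $(Z,F)$ be $(S^4,P_+)$ or $(Z_k,C)$. There is no orientation-preserving diffeomorphism $(Z,F\#S)\to(Z,F)$.
\end{proposition}

\begin{proof}
In the first case $\tilde Z=\CPb$ with complex conjugation. In the second case $\tilde Z=(S^2\times S^2)\#2k\CPb$, and $\iota$ exchanges the two factors of $S^2\times S^2$ and exchanges the other summands in pairs. In both cases the $(-1)$-eigenspace is negative definite. There is also an invariant metric of positive scalar curvature: we use the Fubini--Study metric or the product of two round metrics, and form the connected sums along free orbits.

There is a class $c$ with $d(c)=0$. In the first case take a generator. In the second take $\sum_{i=1}^k(\epsilon_i-\iota^*\epsilon_i)$, where $\epsilon_i$ is the exceptional class of one summand in the $i$-th pair. By (R1), (R2) and Theorem \ref{kpt}, we have $|\deg(Z,F\#S,c)|=3$. On the other hand, (R1) gives $|\deg(Z,F,c')|=1$ for every $c'$ with $d(c')=0$.
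\end{proof}

\section{Definition of the exotic disk bundles}\label{sec:def}

\subsection{Disk bundles over $\R P^2$}

A \emph{$2$-braid} is a knot in $S^1\times S^2$ that is isotopic to one meeting each sphere $\{s\}\times S^2$ transversely in two points. The $2$-strand braid group of $S^2$ has order two, so all $2$-braids are isotopic. The mapping class group of $S^1\times S^2$ is generated by fiber-preserving maps \cite{Glu}, so the notion does not depend on the product structure.

The part of $X_e$ over a M\"obius band in $\R P^2$ is $S^1\times B^3$, and the part over the complementary disk is a $2$-handle. Thus
\begin{equation}\label{Xe}
X_e=(S^1\times B^3)\cup h,
\end{equation}
where $h$ is a $2$-handle attached along a framed $2$-braid. Conversely, every framing gives some $X_e$; see \cite[Chapter 6]{GS}. Write $\gamma=S^1\times\{0\}$. The boundary has fundamental group
\[
\pi_1(\partial X_e)=\langle a,f\mid afa^{-1}=f^{-1},\ a^2=f^{e}\rangle ,
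\]
where $f$ is the fiber. The kernel of the map to $\pi_1(X_e)=\Z/2$ is $\langle f\rangle$.

\begin{lemma}\label{extend}
Let $e\neq0$. A diffeomorphism of $\partial X_e$ that preserves the subgroup $\langle f\rangle$ extends over $X_e$.
\end{lemma}

\begin{proof}
The boundary is $L(4,1)$ if $|e|=1$. Otherwise it is the quotient of $S^3$ by the binary dihedral group of order $4|e|$. Its mapping class group has order two if $|e|\neq2$. If $|e|=2$, it is the symmetric group on the three cyclic subgroups of order four in the quaternion group. See \cite{McC} for these facts. In every case the stabilizer of $\langle f\rangle$ has order two.

Multiplication by $-1$ in the fibers is a diffeomorphism of $X_e$. Since $a$ reverses the orientation of the fiber, this map sends $[a]$ to $[a]+[f]$ in $H_1(\partial X_e)$, and $[f]\neq0$. So its restriction to the boundary generates the stabilizer.
\end{proof}

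\subsection{The construction}

Let $e<0$. A \emph{model} for $X_e$ is one of the following embeddings of $X_e$ in the exterior of a surface $F\subset Z$.
\begin{itemize}
\item $(Z,F)=(Z_k,C)$ with $k=|e|-1$. The exterior of $C$ is $X_{-1}\#k\CPb$. If $k=0$, we take the whole exterior. If $k>0$, we tube the zero section of $X_{-1}$ to the $k$ exceptional spheres and take a tubular neighborhood of the resulting projective plane.
\item $(Z,F)=(S^4,P_+)$ with $e=-2$. We take the whole exterior.
\end{itemize}
In each model the exterior of $F$ has fundamental group $\Z/2$, generated by $\gamma$. So $\gamma$ is isotopic to a meridian of $F$. The exterior of $F\#S$ is therefore obtained from the exterior of $F$ by replacing a tubular neighborhood of $\gamma$ with $E$.

\begin{definition}
Given a model, let $X'_e$ be the result of performing this replacement in $X_e$. For $e>0$, let $X_e'$ be $X'_{-e}$ with the opposite orientation.
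\end{definition}

For $e=-2$, everything below holds for either model. We have $\partial X'_e=\partial X_e$, and \eqref{Xe} gives
\begin{equation}\label{Xe'}
X_e'=E\cup h,
\end{equation}
where $h$ is attached along a framed $2$-braid in $\partial E$.

\begin{proposition}\label{exotic}
Let $e\neq0$. There is a homeomorphism $X_e'\to X_e$ that is the identity on the boundary. The manifolds $X_e'$ and $X_e$ are not diffeomorphic.
\end{proposition}

\begin{proof}
We may assume $e<0$. The handle $h$ kills the square of the meridian in $\pi_1(E)=\Z^3\rtimes_B\Z$. By \eqref{units}, $B^2-I$ is invertible over $\Z$, so $\pi_1(X_e')=\Z/2$.

The identification $\partial E=S^1\times S^2$ extends to a degree one map $\phi\colon E\to S^1\times B^3$. Both $E$ and its double cover are homology circles, being exteriors of $2$-knots. Hence $\phi\cup\mathrm{id}_h\colon X_e'\to X_e$ induces isomorphisms on fundamental groups and on the homology of the universal covers. It is therefore a homotopy equivalence.

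The homology equivalence $\phi$ is a normal map relative to the boundary. Topological normal invariants of $S^1\times B^3$ relative to the boundary are detected by the signature, and $\sigma(E)=0$. So $\phi$, and hence $\phi\cup \mathrm{id}_h$, is normally bordant to the identity relative to the boundary. The Whitehead group of $\Z/2$ and the oriented surgery group $L_5(\Z[\Z/2])$ vanish \cite{Wall}. By topological surgery and the $s$-cobordism theorem for finite fundamental groups \cite{FQ}, $\phi\cup\mathrm{id}_h$ is homotopic to a homeomorphism relative to the boundary.

Suppose that $\psi\colon X'_e\to X_e$ is a diffeomorphism. The kernel of $\pi_1(\partial X_e)\to\pi_1(X_e')$ is also $\langle f\rangle$, so the restriction of $\psi$ to the boundary preserves $\langle f\rangle$. By Lemma \ref{extend} we may assume that $\psi$ is the identity near the boundary. Extending it by the identity over the rest of the model gives an orientation-preserving diffeomorphism $(Z,F\#S)\to(Z,F)$. This contradicts Proposition \ref{pairs}.
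\end{proof}

\section{Handle calculations}\label{sec:handles}

The aim of this section is the following theorem. Its proof uses only \eqref{units}.

\begin{theorem}\label{cancel}
Attach a $2$-handle $h$ to $E$ along a $2$-braid in $\partial E$, with any framing. Then $E\cup h$ is a $2$-handlebody of type $(2,2)$.
\end{theorem}

We use regular neighborhoods as in \cite{RS}. This is harmless, since the PL and smooth categories agree in dimension four.

\subsection{The monodromy}

Write the characteristic polynomial of $B$ as $t^3+pt^2+qt-1$. By \eqref{units}, $p+q=\pm1$ and $p-q\in\{1,3\}$. Hence
\[
(p,q)\in\{(0,-1),\ (1,0),\ (1,-2),\ (2,-1)\}.
\]
Replacing $B$ by $B^{-1}$ does not change the unoriented manifold $E$, and it replaces $(p,q)$ by $(-q,-p)$. So we may assume that the characteristic polynomial is
\[
\text{Case I: }\ t^3-t-1,\qquad\text{or}\qquad\text{Case II: }\ t^3+t^2-2t-1 .
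\]
These polynomials are irreducible, with discriminants $-23$ and $49$. No cubic field has discriminant $1$, so in both cases $\Z[B]$ is the ring of integers of a cubic field. The Minkowski bounds are less than $2$, so $\Z[B]$ is a principal ideal domain. Thus $\Z^3$ is a free $\Z[B]$-module of rank one. Choose a generator $x_0$ and put $x_n=B^nx_0$. Any three consecutive vectors $x_n,x_{n+1},x_{n+2}$ form a basis of $\Z^3$.

We define a piecewise constant family $\mathfrak b(s)$, $s\in\R$, of unordered bases of $\Z^3$ with $\mathfrak b(s+1)=B\,\mathfrak b(s)$.

\medskip
\noindent\underline{Case I.} Here $x_3=x_0+x_1$. Put
\[
\mathfrak b(s)=\{x_0,x_1,x_2\}\quad\text{for }-1<s<0 .
\]
There is one jump per period. At $s=0$ the vector $x_0$ is replaced by $x_3=x_0+x_1$.

\medskip
\noindent\underline{Case II.} Put $y_n=x_n+x_{n+1}$. Since $(B^2-I)(B+I)=B$, we have $y_2=y_0+x_1$. Put
\[
\mathfrak b(s)=
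\begin{cases}
\{x_0,y_0,y_1\}&\text{for }-1<s<-\tfrac12,\\
\{x_1,y_0,y_1\}&\text{for }-\tfrac12<s<0 .
\end{cases}
\]
There are two jumps per period. At $s=-\frac12$ the vector $x_0$ is replaced by $x_1=y_0-x_0$. At $s=0$ the vector $y_0$ is replaced by $y_2=y_0+x_1$, which gives $\{x_1,y_1,y_2\}=B\{x_0,y_0,y_1\}$ as required.

\medskip
To treat the two cases together, put $y=x_3$ in Case I and $y=y_2$ in Case II.

\subsection{A splitting of the mapping torus}

For a primitive vector $u\in\Z^3$ let $\ell(u)\subset T^3$ be the closed geodesic through $0$ in the direction $u$. If $s$ is not a jump, let $K_s$ be the wedge of the three circles $\ell(u)$, $u\in\mathfrak b(s)$.

At a jump $s$, a basis $\{u_1,u_2,u_3\}$ changes to $\{u_1',u_2,u_3\}$ with $u_1'=u_2\pm u_1$. The circles $\ell(u_1),\ell(u_1'),\ell(u_2)$ cut the $2$-torus spanned by $u_1,u_2$ into two triangles. Choose one of them, and let $K_s$ be the union of this closed triangle and $\ell(u_3)$. Note that $K_s$ collapses to each of the two neighboring wedges of circles.

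We make these choices periodically. At $s=0$ we choose the image $\Delta$ of the triangle in $\R^3$ with vertices
\begin{equation}\label{triangle}
0,\qquad y,\qquad B^{-2}y .
\end{equation}
Its third side $y-B^{-2}y$ is $x_0$ in Case I and $x_1$ in Case II. At $s=-\frac12$ in Case II we choose either triangle, and call it $\Delta'$.

The union of the sets $K_s\times\{s\}$ descends to a $2$-complex $K\subset M_B$ containing the zero section. Let $A$ be a regular neighborhood of $K$.

\begin{lemma}\label{split}
The manifold $A'=M_B\setminus\Int A$ is diffeomorphic to $A$.
\end{lemma}

\begin{proof}
For $c\in T^3$, the set $c-K_s$ is disjoint from $K_s$ if and only if $c$ lies in
\[
Q_s=T^3\setminus(K_s+K_s).
\]
If $s$ is not a jump, then $Q_s$ is the open parallelepiped spanned by $\mathfrak b(s)$. At a jump, $Q_s$ is the open prism in the direction $u_3$ over the triangle that was not chosen. This prism lies in both neighboring parallelepipeds. Hence there is a path $c(s)\in Q_s$, constant near each jump, with $c(s+1)=Bc(s)$. The map $(z,s)\mapsto(c(s)-z,s)$ is an involution of $M_B$. It carries $K$ to a complex $K'$ disjoint from $K$, with slices $K_s'=c(s)-K_s$.

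If $s$ is not a jump, then $K_s$ and $K_s'$ are spines of the two sides of the standard genus three Heegaard splitting of $T^3$. So the region between disjoint regular neighborhoods $H_s\supset K_s$ and $H_s'\supset K_s'$ is $\Sigma_3\times[0,1]$, where $\Sigma_3$ is the closed surface of genus three.

We can choose $H_s$ and $H_s'$ for all $s$ so that they vary by a periodic ambient isotopy. Near a jump $s_0$, take fixed disjoint regular neighborhoods of $K_{s_0}$ and $K'_{s_0}$. By the collapses noted above, these are also regular neighborhoods of the nearby slices. Between jumps, interpolate using uniqueness of regular neighborhoods.

The union of the $H_s$ collapses to $K$. Indeed, over each interval between jumps it collapses to $K$ together with the two end fibers, and each fiber over a jump then collapses to $K_{s_0}$. So this union is a regular neighborhood of $K$, and we may take it to be $A$. In the same way the union of the $H_s'$ is a regular neighborhood of $K'$, and hence is diffeomorphic to $A$.

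The region between the two unions is a $(\Sigma_3\times[0,1])$-bundle over the circle. Its monodromy preserves each boundary component, so it is isotopic to a product map \cite[Lemma 3.5]{Wal}. The region is therefore a collar, which proves the lemma.
\end{proof}

\subsection{The handles of $A$}

Outside $\nu$, the complex $K$ consists of strips and truncated triangles. A strip is a set $(\ell(u)\times J)\setminus\Int\nu$, where $J$ is the closure of a maximal interval on which $u$ belongs to the basis. It is an embedded rectangle with two opposite sides on $\partial\nu$. These sides are traced out by the directions $+u$ and $-u$ as $s$ runs through $J$. Distinct strips are disjoint.

A neighborhood of a strip is a $1$-handle attached to $\nu$, whose feet are regular neighborhoods of these two sides. A neighborhood of what remains of a triangle is a $2$-handle. Its attaching circle passes over a $1$-handle once for each side of the triangle. The three passes are joined by the three \emph{corner arcs} in which the triangle meets $\partial\nu$. So $A$ is obtained from $\nu$ by attaching the following handles, which we name after their strips and triangles.

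\medskip
\noindent\underline{Case I.} There is one $1$-handle $U$, given by $\ell(y)\times[0,3]$. There is one $2$-handle $\Delta$, which passes over $U$ three times.

\medskip
\noindent\underline{Case II.} There are two $1$-handles, $U$ given by $\ell(y)\times[0,2]$ and $U'$ given by $\ell(x_1)\times[-\frac12,\frac12]$. There are two $2$-handles. The handle $\Delta$ has sides $y_0,y_2,x_1$, so it passes over $U$ twice and over $U'$ once. The handle $\Delta'$ has sides $x_0,x_1,y_0$, so it passes over $U'$ twice and over $U$ once.

\begin{lemma}\label{Atype}
The manifolds $A$ and $A'$ are $2$-handlebodies of type $(2,1)$.
\end{lemma}

\begin{proof}
The neighborhood $\nu$ consists of a $0$-handle and a $1$-handle. This proves the claim for $A$ in Case I. In Case II, cancel $U$ against $\Delta'$. The claim for $A'$ follows from Lemma \ref{split}.
\end{proof}

Let $\Phi\subset\partial\nu$ be the foot of $U$ belonging to the direction $+y$. Let $\alpha$ be the part outside the feet of the corner arc of $\Delta$ at the vertex $0$ of \eqref{triangle}. It is a subarc of the attaching circle of $\Delta$.

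\begin{lemma}\label{gap}
Both endpoints of $\alpha$ lie on $\partial\Phi$. If $\beta\subset\partial\Phi$ is an arc joining them, then $\alpha\cup\beta$ is a $2$-braid in $\partial\nu$.
\end{lemma}

\begin{proof}
For a nonzero vector $u$, let $[u,s]\in\partial\nu$ be the point at level $s$ in the direction $u$. The ball $\Phi$ is a regular neighborhood of an arc containing
\[
\lambda=\{[y,s]\mid 0\le s\le2\}.
\]
The full corner arc $\bar\alpha$ lies at level $0$. It joins $[y,0]$ to $[B^{-2}y,0]=[y,2]$, which are the endpoints of $\lambda$. This proves the first assertion.

The only other point of $\lambda$ in the sphere at level $0$ is $[y,1]=[B^{-1}y,0]$. The vector $B^{-1}y$ is $x_2$ in Case I and $y_1$ in Case II, so it is transverse to the plane of $\Delta$. Hence $\lambda\cup\bar\alpha$ is an embedded circle. The arc $\lambda$ is transverse to the level spheres and goes twice around the base. After tilting $\bar\alpha$ slightly, we see that $\lambda\cup\bar\alpha$ is a $2$-braid.

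Since $\Phi$ is a regular neighborhood of an arc, it meets this circle in an unknotted arc. Pushing that arc to $\beta\subset\partial\Phi$ gives $\alpha\cup\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{cancel}}

Let $v\subset\partial E=\partial\nu$ be the framed attaching circle of $h$. Let $Y=\partial(E\cup h)$, which is the result of surgery on $v$. Write
\[
E\cup h=A'\cup V,\qquad V=(A\setminus\Int\nu)\cup h .
\]
Then $V$ is a cobordism between $Y$ and $\partial A'$. We show that it consists of a single $2$-handle.

\medskip
\noindent\underline{Step 1.} We choose the position of $v$. The manifold $A\setminus\Int\nu$ is a collar $\partial\nu\times[0,1]$ with the handles listed above attached at one end. The handle $h$ is attached at the other end. So we may move $v$ by any isotopy of $\partial \nu$, regardless of the feet and corner arcs.

Choose the arc $\beta$ of Lemma \ref{gap} so that it avoids the endpoints of all corner arcs other than $\alpha$. Take a thin annulus $R\subset\partial\nu$ with one boundary component equal to $\alpha\cup\beta$. We require that $R$ leaves $\Phi$ transversely along $\beta$, and that $R\setminus(\alpha\cup\beta)$ misses all feet and corner arcs. The other boundary component of $R$ is a $2$-braid by Lemma \ref{gap}. By inserting full twists of $R$ around a short subarc of $\alpha$, we can make $R$ induce any framing on this component. Since all $2$-braids are isotopic, we may assume that this component is $v$, and that $R$ induces the given framing.

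The union of $R$ with a meridian disk of the surgery solid torus is then an embedded disk $D\subset Y$. It satisfies
\[
\partial D=\alpha\cup\beta,
\]
and its interior misses all feet and corner arcs.

\medskip
\noindent\underline{Step 2.} We reorder the handles. Starting from $Y\times[0,1]$, the cobordism $V$ is built by attaching the dual $2$-handle $h^*$ of $h$, followed by the handles of $A\setminus\Int\nu$. The feet and corner arcs are disjoint from $v$. So we may attach the handles of $A\setminus\Int\nu$ directly to $Y\times\{1\}$, obtaining a cobordism $V_0$, and attach $h^*$ last:
\[
V=V_0\cup h^* .
\]

\medskip
\noindent\underline{Step 3.} We show that $V_0$ is a product. After the $1$-handles have been attached to $Y\times\{1\}$, the sphere $\partial\Phi$ is a parallel copy of the belt sphere of $U$. Push the arc $\alpha$ across $D$ and slightly through $\partial\Phi$. This is an isotopy of the attaching circle of $\Delta$, in the complement of the attaching circle of $\Delta'$ if there is one. It removes two intersection points with $\partial\Phi$, and it does not change the intersections with the belt sphere of $U'$.

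In Case I, the handle $\Delta$ now passes over $U$ exactly once, and the two cancel.

In Case II, the handle $\Delta$ now passes over $U'$ exactly once and does not pass over $U$. Cancel $U'$ against $\Delta$. This involves sliding $\Delta'$ over $\Delta$, which creates no passes over $U$. So $\Delta'$ still passes over $U$ exactly once, and these two handles cancel as well.

\medskip
Hence $V_0\cong Y\times[0,1]$, and $V$ consists of a single $2$-handle. Turning $V$ upside down, we see that $E\cup h$ is obtained from $A'$ by attaching one $2$-handle. By Lemma \ref{Atype} it is a $2$-handlebody of type $(2,2)$. \qed

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{mainX}]
Part (1) follows from \eqref{Xe'}, Proposition \ref{exotic} and Theorem \ref{cancel}.

For part (2), let $W$ be such a $2$-handlebody. Since $\pi_1(W)=\Z/2$ and $\chi(W)=1$, it has type $(1,1)$, and its $2$-handle is attached along a knot in $S^1\times S^2$ of winding number $\pm2$. The boundary of $W$ is a spherical space form, and hence an L-space. Ni and Wu \cite{NW} proved that a knot in $S^1\times S^2$ with an L-space surgery is isotopic to a closed spherical braid. So the attaching circle is a $2$-braid, and $W\cong X_{e'}$ for some $e'$. Comparing the fundamental groups of the boundaries gives $|e'|=|e|$. Finally, $X_{-e}$ is $X_e$ with the opposite orientation.
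\end{proof}

\begin{proof}[Proof of Theorems \ref{mainP} and \ref{mainC}]
Put $P=P_+\#S$ and $C'=C\#S$. Their exteriors are $X'_{-2}$ and $X'_{-1}$, formed in the models $(S^4,P_+)$ and $(\C P^2,C)$. By Theorem \ref{cancel} they are $2$-handlebodies of type $(2,2)$. By Proposition \ref{exotic} they are not diffeomorphic to the standard exteriors.

The homeomorphisms of Proposition \ref{exotic} extend to homeomorphisms of pairs $(S^4,P)\to(S^4,P_+)$ and $(\C P^2,C')\to(\C P^2,C)$. They preserve the ambient orientation, and the second preserves the class $[C']=[C]$. So they act trivially on homology. A homeomorphism of a closed simply connected $4$-manifold that acts trivially on homology is topologically isotopic to the identity \cite{Qui,GGHKP}. This gives the topological isotopies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mainR}]
Let $L$ be an $n$-component R-link in $Y=\partial X_e$. Attach $2$-handles to $Y\times[0,1]$ along $L$, and cap off with $\natural_n(S^1\times B^3)$. By Laudenbach--Po\'enaru \cite{LP}, the resulting manifold $W(L)$ is well defined up to diffeomorphism. It depends only on the stable equivalence class of $L$. Turned upside down, it is a $2$-handlebody of type $(n,n)$.

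The belt circles of the two $2$-handles of $X_e'$ form an R-link $L$ with $W(L)\cong X_e'$. If $L$ were stably equivalent to an R-link with at most one component, then Theorem \ref{mainX}(2) would give $X_e'\cong X_e$. This contradicts Proposition \ref{exotic}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mainI}]
By Theorem \ref{kpt}, the double branched cover of $P=P_+\#S$ is $\CPb\#S^4$, which is the standard $\C P^2$ as an unoriented manifold. Consider its covering involution. The homeomorphism $(S^4,P)\to(S^4,P_+)$ lifts to a topological conjugacy with complex conjugation. A smooth conjugacy would descend to a diffeomorphism of the exteriors, which is impossible by Theorem \ref{mainP}. Finally, turn the handle decomposition of the exterior of $P$ upside down and lift it to the double cover. This gives two free orbits of $2$-handles, two of $3$-handles and one of $4$-handles.
\end{proof}

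\end{document}
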